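\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{dummy}{}[section]
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem{theorem}{Theorem}

\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\oS}{\overline{\Sigma}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
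\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\begin{document}

\title{The string equation in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all solutions of the string equation $[L,P]=1$, for differential operators of orders $r$ and $s$, over any differential field of characteristic $p>r+s$ in which $\d^p=0$. Taking $p$-th powers identifies them with the solutions of the dispersionless equation. Every solution is therefore algebraic over the field generated by its times. For coprime orders, generic times and $p>rs$, there are exactly $\frac{(r+s-1)!}{r!s!}$ solutions. For coprime orders and any $p\nmid r$, we also construct $\frac{(r-1)(s-1)}{2}$ polynomial first integrals and prove that their general level set is an open subset of a Jacobian. This answers two questions of Joshi and Roffelsen in the case of the first Painlev\'e hierarchy and its Gelfand--Dickey generalizations.
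\end{abstract}

\maketitle

\section{Introduction}

A basic equation of two-dimensional quantum gravity is Douglas's \emph{string equation}~\cite{Dou90}
\begin{gather}\label{eq:string}
[L,P]=1,\qquad L=\d_x^r+u_{r-2}\d_x^{r-2}+\cdots+u_0,\qquad P=v_s\d_x^s+\cdots+v_0.
\end{gather}
For $(r,s)=(2,3)$ it is the first Painlev\'e equation, and for $(r,s)=(2,2g+1)$ it is the $g$-th member of the first Painlev\'e hierarchy. In general it is a reduction of the $r$-th Gelfand--Dickey hierarchy.

\medskip

Two degenerations of~\eqref{eq:string} are solved by algebraic geometry. The equation $[L,P]=0$ is linearized on the Jacobian of a spectral curve~\cite{Kri77}. The \emph{dispersionless} equation, in which the commutator is replaced by a Poisson bracket, reduces to a system of algebraic equations~\cite{Kri92}. Over the complex numbers, equation~\eqref{eq:string} itself has no description of either kind. Its solutions are described by Stokes data~\cite{Moo90} or by points of the Sato Grassmannian~\cite{KS91,Sch91}, and already the first Painlev\'e equation has no algebraic solutions and no rational first integrals~\cite{Nis88}.

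\medskip

Joshi and Roffelsen~\cite{JR26} showed that Painlev\'e equations behave differently in characteristic~$p$. They found a polynomial first integral of the fourth Painlev\'e equation and obtained algebraic solutions from the singular points of its level curves. In~\cite[Section~6]{JR26} they asked whether the level curves have genus one in general, and they raised the problem of treating the higher members of Painlev\'e hierarchies. Integrals for the other second-order equations were then constructed by Joshi, Lasic Latimer, and Roffelsen~\cite{JLR26}. We know of no earlier determination of all solutions of a Painlev\'e equation in characteristic $p$.

\medskip

In this paper we show that in characteristic $p$ the string equation has both of the algebro-geometric descriptions above.
\begin{enumerate}
\item Let $r,s$ be arbitrary and $p>r+s$. Over any differential field with $\d^p=0$, for example a field of Laurent series or of algebraic functions, the solutions of~\eqref{eq:string} are in bijection with those of the dispersionless equation (Theorem~\ref{theorem:classification}).

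\smallskip

\item Consequently, all such solutions are algebraic. For coprime $r,s$, generic times and $p>rs$, their number is the rational Catalan number $\frac{(r+s-1)!}{r!s!}$ (Corollaries~\ref{cor:algebraic} and~\ref{cor:count}).

\smallskip

\item For coprime $r,s$ and any $p\nmid r$, the equation has $g=\frac{(r-1)(s-1)}{2}$ explicit polynomial first integrals. At fixed times, their general level set is an open subset of the Jacobian of a curve of genus $g$ (Theorem~\ref{theorem:integrals}).
\end{enumerate}
The last statement answers both questions of~\cite{JR26} for the string equations. We make no claim about the other Painlev\'e hierarchies.

\medskip

Several ideas in the proofs come from earlier work. Passing from a pair with $[L,P]=1$ to its $p$-th powers is the method of Tsuchimoto~\cite{Tsu05} and of Belov-Kanel and Kontsevich~\cite{BK07} for endomorphisms of Weyl algebras. The opposite passage, from Lagrangian data to $D$-modules, was proposed by Kontsevich~\cite{Kon09} and studied by Dodd~\cite{Dod15}. Our existence proof makes explicit an observation of Bezrukavnikov and Braverman~\cite{BB07}, that the Azumaya algebra of differential operators is governed by the Liouville form. Jacobians of $p$-curvature spectral curves appear in~\cite{BB07,Gro16} for connections without poles on projective curves. Our phase space is an algebraic version of the one in~\cite{Sch91}.

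\medskip

\noindent{\bf Convention.} Rings of coefficients are commutative. We write $\d$ for the derivation of the coefficients and $\d_x$ for the operator symbol, so that $\d_x f=f\d_x+\d f$.

\medskip

\section{The string equation and its dispersionless limit}\label{section:setup}

Fix $r\ge2$ and $s\ge1$. We use four standard facts in characteristic $p$.
\begin{enumerate}
\item[(J)] (Jacobson's formula.) If an operator $\nabla$ on a module satisfies $[\nabla,f]=\delta f$ for all scalars $f$, where $\delta$ is a derivation, then $(\nabla+f)^p=\nabla^p+f^p+\delta^{p-1}f$.

\smallskip

\item[(K)] The $p$-curvature $\psi(v)=\nabla_v^p-\nabla_{v^p}$ of a flat connection is additive in $v$ and satisfies $\psi(fv)=f^p\psi(v)$~\cite[Section~5]{Kat70}.

\smallskip

\item[(C)] If two operators on an $\mbF_p$-vector space $M$ satisfy $[E,u]=1$ and $E^p=0$, then $M=\bigoplus_{i<p}u^i\ker E$. Each $u^i$, $i<p$, is injective on $\ker E$, and $\sum_{i<p}(-u)^iE^i/i!$ projects $M$ onto $\ker E$.

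\smallskip

\item[(A)] The Weyl algebra $\mbF_p\langle a,b\rangle/([a,b]-1)$ is an Azumaya algebra of rank $p^2$ over $\mbF_p[a^p,b^p]$~\cite{Rev73}. A homomorphism between Azumaya algebras of equal rank over the same ring is an isomorphism. An automorphism of an Azumaya algebra over a principal ideal domain is inner~\cite{KO74}.
\end{enumerate}

\medskip

Let $(S,\d)$ be a differential ring in which $r$ is invertible, and let $(L,P)$ be a solution of~\eqref{eq:string} over $S$. The operator $L$ has a unique monic $r$-th root $z=\d_x+O(\d_x^{-1})$ in the ring $S((\d_x^{-1}))$ of pseudo-differential operators (see, e.g.,~\cite{Dic03}). Every such operator has a unique expansion $\sum a_jz^j$ with coefficients on the left. This identifies $S((\d_x^{-1}))$, as a left $S$-module, with the \emph{commutative} ring $S((z^{-1}))$. Informally, one applies the operator to the wave function and divides by the wave function. Denote the expansions of $P$ and $\d_x$ by
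$$
y=\sum_{j\ge-r-s}h_jz^{-j-r},\qquad w=z+O(z^{-1}).
$$
Put $h_j:=0$ for $j<-r-s$, $\lambda:=z^r$, and $\frac{d}{d\lambda}:=\frac{1}{rz^{r-1}}\frac{d}{dz}$. Derivations of $S$ act on series coefficientwise.

\begin{lemma}\label{lemma:expansion}
Under this identification, right multiplication by $L$ and by $P$ become $\lambda$ and $D:=\frac{d}{d\lambda}+y$. Left multiplication by $\d_x$ becomes $\d+w$, and $\d y=\frac{dw}{d\lambda}$. If $S$ has characteristic $p$, then $D^p$ is multiplication by
\begin{gather}\label{eq:Y}
Y=\sum_{j\ge-r-s}I_jZ^{-j-r},\qquad Z:=z^p,\qquad I_j:=h_j^p-h_{pj},
\end{gather}
and $\d I_j=0$ for all $j$.
\end{lemma}
\begin{proof}
We have $\sum_{i=0}^{r-1}z^i[z,P]z^{r-1-i}=1$. The map $B\mapsto\sum z^iBz^{r-1-i}$ is injective, because it multiplies leading coefficients by $r$. Hence $[z,P]=\frac1rz^{1-r}$. For $a\in S$ this gives $az^jP=\frac jraz^{j-r}+aPz^j$, and we also have $\d_xaz^j=(\d a)z^j+a\d_xz^j$. These are the stated formulas. Left and right multiplications commute, so $\d y=\frac{dw}{d\lambda}$.

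\medskip

In characteristic $p$ we have $\left(\frac{d}{d\lambda}\right)^p=0$, so $D^p=y^p+\left(\frac{d}{d\lambda}\right)^{p-1}y$ by~(J). Moreover,
$$
\left(\frac{d}{d\lambda}\right)^{p-1}z^{-j-r}=\prod_{i=1}^{p-1}\left(-\frac jr-i\right)z^{-j-pr},
$$
and the product equals $-1$ if $p\mid j$ and $0$ otherwise. This proves~\eqref{eq:Y}, for an arbitrary series $y$. Finally, $\d+w$ commutes with $D^p$, so $\d Y=0$.
\end{proof}

\medskip

For the rest of this section, let $K$ be a field of characteristic $p>r+s$. The \emph{times} of a solution over $K$ are $t_n:=\frac rnh_{-n}$, $1\le n\le r+s$. The identity $\d y=\frac{dw}{d\lambda}$ gives $\d t_n=\delta_{n,1}$. So $t_1$ is the independent variable and the other times are constants.

\medskip

Now consider polynomials $\sL=\eta^r+O(\eta^{r-2})$ and $\sP$ of degree $s$ in $K[\eta]$. Their \emph{times} are defined in the same way, by
$$
\sP=\sum_{n=1}^{r+s}\frac nrt_n\sL^{\frac{n-r}{r}}+O(\eta^{-r}).
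$$
If $K$ has a derivation $\d$, the \emph{dispersionless string equation} is
\begin{gather}\label{eq:dstring}
\sL_\eta\,\d\sP-\sP_\eta\,\d\sL=1.
\end{gather}

\begin{lemma}\label{lemma:variation}
Let $\delta$ be a derivation of $K$ and let $c\in K$. Then $\sL_\eta\,\delta\sP-\sP_\eta\,\delta\sL=c$ if and only if $\delta t_n=c\,\delta_{n,1}$ for all $n$. If this holds with $c=0$, and $\sL_\eta$ and $\sP_\eta$ are coprime, then $\delta\sL=\delta\sP=0$.
\end{lemma}
\begin{proof}
Write $\sP=\sum a_j\sL^{j/r}$. The chain rule gives
$$
\sL_\eta\,\delta\sP-\sP_\eta\,\delta\sL=\sL_\eta\sum(\delta a_j)\sL^{\frac jr}=\sum_{n=1}^{r+s}(\delta t_n)\left(n\eta^{n-1}+O(\eta^{n-2})\right)+O(\eta^{-1}).
$$
The left-hand side is a polynomial, and the first claim follows. In the second claim, $\sL_\eta$ divides $\delta\sL$, which has smaller degree. So $\delta\sL=0$, and then $\delta\sP=0$.
\end{proof}

\medskip

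\section{Classification of solutions}\label{section:classification}

Let $(K,\d)$ be a differential field of characteristic $p>r+s$ with $\d^p=0$. The last condition holds for $k((x))$ and for every separable algebraic extension of $k(x)$, with $\d=\frac{d}{dx}$. Let $C$ be the field of constants. The operator $\zeta:=\d_x^p$ is central in $\cD:=K[\d_x]$. Identifying $\eta^p$ with $\zeta$, we regard the $p$-th power of any element of $K[\eta]$ as an element of $C[\zeta]\subset\cD$. By a \emph{solution} we mean a solution of~\eqref{eq:string} with $v_s\ne0$.

\begin{theorem}\label{theorem:classification}
The relations
\begin{gather}\label{eq:correspondence}
L^p=\sL^p,\qquad P^p=\sP^p
\end{gather}
define a bijection between the solutions $(L,P)$ of the string equation over $K$ and the solutions $(\sL,\sP)$ of the dispersionless string equation over $K$. Corresponding solutions have the same times.
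\end{theorem}

\medskip

We first derive the algebraicity and the number of solutions, and give the proof afterwards.

\begin{cor}\label{cor:algebraic}
The differential field generated by the coefficients of a solution $(L,P)$ equals the field generated by the coefficients of $(\sL,\sP)$. It is a finite separable extension of $\mbF_p(t_1,\ldots,t_{r+s})$.
\end{cor}
\begin{proof}
Let $K_0=\mbF_p(t_1,\ldots,t_{r+s})$, and let $K_1\supset K_0$ be generated by the coefficients of $\sL$ and $\sP$. By~\eqref{eq:dstring}, $\sL_\eta$ and $\sP_\eta$ are coprime. By Lemma~\ref{lemma:variation}, the finitely generated extension $K_1/K_0$ has no nonzero derivations, so it is finite and separable. In particular, $\d$ preserves $K_1$. Surjectivity in Theorem~\ref{theorem:classification} for $K_1$ and injectivity for $K$ show that $L$ and $P$ are defined over $K_1$. For the opposite inclusion, apply the theorem to the differential field generated by the coefficients of $L$ and $P$.
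\end{proof}

\begin{cor}\label{cor:count}
Let $r,s\ge2$ be coprime and $p>rs$. Let $K$ be the separable closure of the field of rational functions $\mbF_p(t_1,\ldots,t_{r+s})$, with $\d=\frac{\d}{\d t_1}$. Then the string equation has exactly $\frac{(r+s-1)!}{r!s!}$ solutions over $K$ with times $t_1,\ldots,t_{r+s}$, and they form one Galois orbit.
\end{cor}
\begin{proof}
By Lemma~\ref{lemma:variation}, every pair $(\sL,\sP)$ over $K$ with these times solves~\eqref{eq:dstring}. After rescaling $\sP$ to be monic, we have to describe the generic fiber of the map
$$
\tau\colon\mbA^{r+s-1}\to\mbA^{r+s-1},\qquad(\sL,\sP)\mapsto(t_1,\ldots,t_{r+s-1}).
$$
This map is weighted homogeneous. The weights are $2,\ldots,r$ and $1,\ldots,s$ on the source, and $1,\ldots,r+s-1$ on the target.

\medskip

If $\tau(\sL,\sP)=0$, then $\sP=\sL^{s/r}+O(\eta^{-r})$. The polynomial $r\sL\sP_\eta-s\sP\sL_\eta$ is then $O(\eta^{-1})$, so it vanishes. Hence the order of $\sP^r/\sL^s$ at every point is divisible by $p$. These orders are at most $rs<p$ in absolute value, so $\sP^r=\sL^s$. Since $r$ and $s$ are coprime, $\sL=\eta^r$ and $\sP=\eta^s$.

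\medskip

Thus $\tau$ is finite, and its degree is the ratio $\frac{(r+s-1)!}{r!s!}$ of the products of the weights. It is separable by Lemma~\ref{lemma:variation}, because $\sL_\eta$ and $\sP_\eta$ are coprime for a general pair. Its source is irreducible, so the generic fiber is one Galois orbit.
\end{proof}

\medskip

For example, take $L=\d_x^2-2u$ and $P=2(L^{3/2})_+$. Then $t_1=u''-6u^2$, while the dispersionless pair with $\sL=\eta^2-2\bar u$ has $t_1=-6\bar u^2$. So for $p\ge7$ the first Painlev\'e equation $u''=6u^2+x$ has exactly two solutions in $K$ if $-x/6$ is a square in $K$, and no solutions otherwise. For $p=7$ they are $u=\pm\sqrt x+x^{-2}$.

\medskip

\begin{proof}[Proof of Theorem~\ref{theorem:classification}]
A solution of either equation provides an element $x:=t_1$ with $\d x=1$. By~(C), we then have $K=\bigoplus_{i<p}Cx^i$. Put $\xi:=x^p\in C$. By~(A), the ring $\cD$ is an Azumaya algebra of rank $p^2$ over $C[\zeta]$.

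\medskip

\noindent{\it Step 1: from $(L,P)$ to $(\sL,\sP)$.} By Lemma~\ref{lemma:expansion} and~(J), the expansion of $\zeta$ in powers of $z$ is
\begin{gather}\label{eq:zeta}
\zeta=w^p+\d^{p-1}w=z^p+O(z^{-1}).
\end{gather}
Since $\zeta$ commutes with $P$ and with $\d_x$, this series is killed by $\frac{d}{d\lambda}$ and by $\d$. Hence $\zeta=Z+O(Z^{-1})\in C((Z^{-1}))$, and $C((Z^{-1}))=C((\zeta^{-1}))$. The operators $X:=L^p=Z^r$ and $Y=P^p$ lie in this field and are differential operators. So they are polynomials in $C[\zeta]$, with $X=\zeta^r+O(\zeta^{r-2})$ and $\deg Y=s$.

\medskip

Because $p>r+s$, we have $h_{-pn}=0$ for $n\ge1$. By~\eqref{eq:Y}, the times of the pair of polynomials $(X,Y)$ are therefore $t_n^p$. For $n\ge2$ they lie in $C^p$, and $t_1^p=\xi$. Lemma~\ref{lemma:variation} gives
\begin{gather}\label{eq:XY}
X_\zeta\,\delta Y-Y_\zeta\,\delta X=\delta\xi\qquad\text{for every derivation $\delta$ of $C$}.
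\end{gather}
Since $x\notin C$, we have $\xi\notin C^p$, so there is a derivation $\delta_0$ of $C$ with $\delta_0\xi=1$. Hence $X_\zeta$ and $Y_\zeta$ are coprime. By Lemma~\ref{lemma:variation}, every derivation of $C$ that kills $\xi$ kills the coefficients of $X$ and $Y$. These coefficients thus lie in $C^p(\xi)=K^p$. So $X=\sL^p$ and $Y=\sP^p$ for unique $\sL,\sP\in K[\eta]$, and the times of $(\sL,\sP)$ are the $t_n$. By Lemma~\ref{lemma:variation}, this pair solves~\eqref{eq:dstring}.

\medskip

\noindent{\it Step 2: injectivity.} Suppose two solutions give the same $X$ and $Y$. They define two homomorphisms of $C[\zeta]$-algebras
$$
C[\zeta]\langle a,b\rangle/([a,b]-1,\ a^p-X,\ b^p-Y)\to\cD.
$$
By~(A), both are isomorphisms, and they differ by conjugation by a unit of $\cD$, that is, by some $f\in K^*$. The coefficient of $\d_x^{r-1}$ in $f^{-1}Lf$ is $r\d f/f$. So $\d f=0$, and the two solutions coincide.

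\medskip

\noindent{\it Step 3: an exact form.} Let $(\sL,\sP)$ solve~\eqref{eq:dstring}. Put $B:=K[\eta]$. The module $\Omega^1_{B/C}$ is free with basis $dx,d\eta$. Equation~\eqref{eq:dstring} says that $d\sL\wedge d\sP=d\eta\wedge dx$. We claim that
\begin{gather}\label{eq:exact}
\sL\,d\sP-\eta\,dx=dG\qquad\text{for some $G\in B$}.
\end{gather}
The form on the left is closed. Its coefficients of $d\eta$ and $dx$ have degrees at most $r+s-1$ and $r+s$ in $\eta$. As $p>r+s$, integration in $\eta$ brings it to the form $dG_1+c\,dx$ with $G_1\in B$ and $c\in K$. Thus
$$
d(\sL\sP-G_1)=\sP\,d\sL+(\eta+c)\,dx.
$$
Use $x$ and $\sL^{1/r}$ as coordinates on $K((\eta^{-1}))$, and compare the coefficients of $dx$. The expansion of $\eta$ in powers of $\sL^{1/r}$ has no constant term, so $c$ is the derivative of the constant term of $\sL\sP-G_1$. This proves~\eqref{eq:exact}.

\medskip

\noindent{\it Step 4: construction of the operators.} Let $M:=\cD[\eta]/(\eta^p-\zeta)$, where $\eta$ is central. It is a free right $\cD$-module of rank $p$, and $B$ acts on it by left multiplication. Let $\nabla_x$ be left multiplication by $\d_x$, and let $\nabla_\eta:=\frac{d}{d\eta}$. These operators define a flat connection on the $B$-module $M$, and they commute with the right action of $\cD$. We have $\nabla_x^p=\eta^p$ and $\nabla_\eta^p=0$. Applying~(K) over $C[x,\eta]$, we see that the $p$-curvature is $\psi(v)=\langle\eta\,dx,v\rangle^p$. By~(J) and~\eqref{eq:exact}, the flat connection $\widetilde\nabla:=\nabla+dG$ has $p$-curvature
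$$
\widetilde\psi(v)=\psi(v)+(vG)^p=\langle\sL\,d\sP,v\rangle^p.
$$

\medskip

Let $v_{\sL},v_{\sP}$ be the vector fields dual to the basis $d\sL,d\sP$. The derivations $[v_{\sL},v_{\sP}]$, $v_{\sL}^p$, and $v_{\sP}^p$ kill $\sL$ and $\sP$, so they vanish. Hence $E:=\widetilde\nabla_{v_{\sL}}$ and $H:=\widetilde\nabla_{v_{\sP}}$ satisfy
$$
[E,H]=[E,\sP]=0,\qquad[E,\sL]=[H,\sP]=1,\qquad E^p=0,\qquad H^p=\sL^p.
$$
Put $N:=\ker E$. By~(C), $M\cong N^{\oplus p}$ as right $\cD$-modules. Every right ideal of the domain $\cD$ is principal, so $N$ is free, and its rank is one. The operators $H$ and $\sP$ preserve $N$. They therefore define elements $L$ and $P$ of $\End_{\cD}(N)\cong\cD$, which satisfy $[L,P]=1$ and~\eqref{eq:correspondence}.

\medskip

\noindent{\it Step 5: normalization.} By~\eqref{eq:correspondence}, $P$ has order $s$ and $L=\d_x^r+ra\d_x^{r-1}+\cdots$ for some $a\in K$. With $z=L^{1/r}$ we now have $w=z-a+O(z^{-1})$. The computation~\eqref{eq:zeta} gives
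$$
\zeta=z^p-(a^p+\d^{p-1}a)+O(z^{-1}).
$$
On the other hand, $z^p$ is the unique monic $r$-th root of $L^p=\zeta^r+O(\zeta^{r-2})$, so $z^p=\zeta+O(\zeta^{-1})$. Hence $a^p+\d^{p-1}a=0$. By~(J), the operator $\d+a$ is nilpotent on $K$, so it kills some $f\ne0$. The pair $(f^{-1}Lf,f^{-1}Pf)$ has the form~\eqref{eq:string} and still satisfies~\eqref{eq:correspondence}. This proves surjectivity.
\end{proof}

\medskip

\section{First integrals and their level sets}\label{section:integrals}

In this section $r,s\ge2$ are coprime, $P$ is monic, and $k$ is an algebraically closed field of any characteristic $p\nmid r$. We no longer assume that $\d^p=0$. Let $\cO$ be the differential $k$-algebra generated by the $u_i$ and $v_i$ subject to~\eqref{eq:string}. We call $\cM:=\operatorname{Spec}\cO$ the \emph{phase space}. The \emph{Gelfand--Dickey flows} are given by
\begin{gather}\label{eq:GD}
\d_nL=[(L^{n/r})_+,L],\qquad\d_nP=[(L^{n/r})_+,P].
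\end{gather}
The semigroup $\Gamma$ generated by $r$ and $s$ omits $g=\frac{(r-1)(s-1)}{2}$ positive integers, its \emph{gaps}. Define
$$
\Pi:=\big((h_{-n})_{1\le n<r+s},\ (I_j)_{j\text{ a gap}}\big)\colon\cM\to\mbA^{r+s-1}\times\mbA^g.
$$

\begin{theorem}\label{theorem:integrals}
\begin{enumerate}
\item The phase space is isomorphic to $\mbA^{rs}$. For $n<r+s$ and for $p\mid n$, equations~\eqref{eq:GD} define commuting derivations $\d_n$ of $\cO$. They satisfy $\d_1=\d$, $\d_n^p=\d_{pn}$, and $\d_nI_j=0$.

\smallskip

\item We have $F(L^p,P^p)=0$ for a polynomial
$$
F(X,Y)=Y^r-X^s+\sum_{ir+js<rs}c_{ij}X^iY^j
$$
whose coefficients are polynomials in the components of $\Pi$. The map $\Pi$ is dominant, and the curve $\Sigma=\{F=0\}$ is smooth for a general value of $\Pi$.

\smallskip

\item Every nonempty fiber of $\Pi$ for which $\Sigma$ is smooth is isomorphic to the complement of a divisor in the Jacobian of the genus-$g$ curve $\oS=\Sigma\cup\{\infty\}$. The vector fields $\d_{pj}$, for $j$ a gap, form a basis of the translation-invariant vector fields on it.
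\end{enumerate}
\end{theorem}

\medskip

In particular, in every odd characteristic the integral $I_1$ of the first Painlev\'e equation has level curves of genus one for general values of the times and of $I_1$. We prove the three parts in turn.

\subsection{The phase space}

A \emph{string module} over a $k$-algebra $S$ consists of the following data:
\begin{itemize}
\item an $S$-module $V=\bigcup V_n$, filtered by $0=V_{-1}\subset V_0\subset\cdots$, with each $V_n/V_{n-1}$ free on a given generator $\bar e_n$;
\item $S$-linear operators $\lambda$ and $D$ of filtered degrees $r$ and $s$, such that $[D,\lambda]=1$, $\lambda\bar e_n=\bar e_{n+r}$, and $D\bar e_n=\bar e_{n+s}$.
\end{itemize}
A solution of~\eqref{eq:string} gives the string module $S[\d_x]$, on which $\lambda$ and $D$ are the right multiplications by $L$ and $P$.

\medskip

A \emph{normalized pair} $(W,y)$ consists of a series $y=z^s+O(z^{s-1})$ and an $S$-submodule $W\ni1$ of $S((z^{-1}))$. We require that $W$ be complementary to $z^{-1}S[[z^{-1}]]$ and stable under $\lambda=z^r$ and $D=\frac{d}{d\lambda}+y$. Such a $W$ has a unique basis $w_n=z^n+O(z^{-1})$, $n\ge0$, and it is a string module.

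\begin{lemma}\label{lemma:moduli}
Every string module is isomorphic to the module of a unique normalized pair. The functor of normalized pairs is represented by $\mbA^{rs}$, and the coefficients of the universal $y$ and $w_n$ generate its coordinate ring.
\end{lemma}
\begin{proof}
Choose lifts $e_0,\ldots,e_{r-1}$ of the first $r$ generators, and put $e_{n+r}:=\lambda e_n$. Then $V=S[\lambda]^r$. The operator $\Lambda\colon e_n\mapsto e_{n+1}$ satisfies $\Lambda^r=\lambda$. Grade $\fg=\mathfrak{gl}_r(S[\lambda])$ and $\hg=\mathfrak{gl}_r(S((\lambda^{-1})))$ so that an element of degree $d$ acts by $e_n\mapsto a_ne_{n+d}$, with $a_n$ periodic modulo $r$. On such sequences, $\operatorname{ad}\Lambda^s$ acts by $a_n\mapsto a_n-a_{n+s}$. Since $s$ is prime to $r$ and $r$ is invertible,
\begin{gather}\label{eq:splitting}
\ker(\operatorname{ad}\Lambda^s)\cap\hg_d=S\Lambda^d,\qquad\hg_d=S\Lambda^d\oplus[\Lambda^s,\hg_{d-s}].
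\end{gather}

\medskip

We have $D=\frac{d}{d\lambda}+A$ with $A\in\Lambda^s+\fg_{<s}$. Changing the lifts conjugates $A$ by the group $1+\fg_{<0}$ of constant unitriangular matrices. By~\eqref{eq:splitting}, $\operatorname{ad}\Lambda^s$ is injective on $\fg_{<0}$. Fix over $k$ a graded complement $\mathfrak c$ to its image in $\fg_{<s}$. As in the Drinfeld--Sokolov reduction~\cite{DS85}, induction on the degree shows that a unique element of the group conjugates $A$ into $\Lambda^s+\mathfrak c$. The dimension of $\mathfrak c$ is $\dim\fg_{<s}-\dim\fg_{<0}=rs$. So string modules have no automorphisms and are parametrized by $\mbA^{rs}$.

\medskip

Next, we claim that $\widehat V:=V\otimes_{S[\lambda]}S((\lambda^{-1}))$ carries a unique operator $z\in\Lambda+\hg_{\le0}$ with
\begin{gather}\label{eq:z}
z^r=\lambda,\qquad[D,z]=\tfrac1rz^{1-r}.
\end{gather}
Put $D_0e_n:=\frac nre_{n-r}$, so that $D\in D_0+\Lambda^s+\hg_{<s}$. By~\eqref{eq:splitting}, successive conjugations by elements of $1+\hg_{-i}$, $i=1,2,\ldots$, bring $D$ to the form $D_0+y(\Lambda)$. In this basis $z=\Lambda$ satisfies~\eqref{eq:z}. Suppose that $\Lambda+Q+\cdots$ is another solution, with $Q\in\hg_d$, $d\le0$, and lower terms omitted. The second equation gives $[\Lambda^s,Q]=0$, so $Q=c\Lambda^d$. The first equation then gives $rc=0$. This proves the claim.

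\medskip

Now $\widehat V=S((z^{-1}))e_0$, where $e_0$ is the canonical generator of $V_0$. The image of $V$ in $S((z^{-1}))$ and the series $y=De_0$ form the required pair. Finally, the universal pair is defined over the subring generated by its coefficients. By universality, this subring is the whole ring.
\end{proof}

\medskip

Let $\cO'$ be this coordinate ring and $(W,y)$ the universal pair. We will use the following uniqueness principle.
\begin{enumerate}
\item[(U)] Let $\delta$ be a $k$-derivation of $\cO'$ and $f\in z^{-1}\cO'[[z^{-1}]]$. If $\delta+f$ preserves $W$ and commutes with $D$, then $f=0$ and $\delta=0$.
\end{enumerate}
Indeed, $f=(\delta+f)1$ lies in $W$, so $f=0$. Then $\delta w_n\in W\cap z^{-1}\cO'[[z^{-1}]]=0$ and $\delta y=0$, so $\delta=0$ by Lemma~\ref{lemma:moduli}.

\begin{proof}[Proof of part (1)]
Let $n<r+s$ or $p\mid n$. Then $\frac{dw_n}{d\lambda}=O(z^{s-1})$. Over $\cO'[\eps]/(\eps^2)$,
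\begin{gather}\label{eq:deformation}
W_\eps:=(1-\eps w_n)W[\eps],\qquad y_\eps:=y+\eps\frac{dw_n}{d\lambda}
\end{gather}
is a normalized pair. It contains $1$ because $1+\eps w_n\in W[\eps]$. So it defines a derivation $\d_n$ of $\cO'$ such that $\nabla_n:=\d_n+w_n$ preserves $W$ and commutes with $D$. Apply~(U) to
$$
[\nabla_n,\nabla_m]=[\d_n,\d_m]+(\d_nw_m-\d_mw_n),\qquad\nabla_n^p-\nabla_{pn}=(\d_n^p-\d_{pn})+(w_n^p+\d_n^{p-1}w_n-w_{pn}).
$$
We see that the $\nabla_n$ commute, the $\d_n$ commute, and $\d_n^p=\d_{pn}$. Since $\nabla_n$ commutes with $D^p=Y$, we have $\d_nI_j=0$.

\medskip

The map $Q\mapsto Q(\nabla_1)1$ identifies the ring of differential operators over $(\cO',\d_1)$ with $W$. Let $L$, $P$, and $B_n$ correspond to $z^r$, $y$, and $w_n$. Since $w_1=z+O(z^{-1})$, the operator $L$ has no term $\d_x^{r-1}$. The operators $\lambda$ and $D$ commute with $\nabla_1$, so they become the right multiplications by $L$ and $P$. Hence $[L,P]=1$.

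\medskip

For any solution over a differential $k$-algebra $(S,\d)$, right multiplication by $L^{1/r}$ satisfies~\eqref{eq:z}. So its normalized pair is the one given by the expansion of Section~\ref{section:setup}. For the solution just constructed, this shows that $B_n=(L^{n/r})_+$. The operator $\nabla_n$ becomes $Q\mapsto\d_nQ+QB_n$, and its commutation with $\lambda$ and $D$ gives~\eqref{eq:GD}.

\medskip

It remains to see that this solution is universal. The pair of a solution over $(S,\d)$ defines a homomorphism $\varphi\colon\cO'\to S$. By Lemma~\ref{lemma:expansion}, $\d+w_1$ preserves $W$ and $\d y=\frac{dw_1}{d\lambda}$. These conditions express $\d w_n$ and $\d y$ by the same formulas as $\d_1w_n$ and $\d_1y$. So $\varphi$ commutes with the derivations, and it carries our solution to the given one. Any differential homomorphism with this property carries pair to pair, and hence equals $\varphi$. Thus $\cO=\cO'$.
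\end{proof}

\subsection{The spectral curve}

\begin{proof}[Proof of part (2)]
Put $X:=\lambda^p=Z^r$. Consider the characteristic polynomial of $Y=D^p$ on the free $\cO[\lambda]$-module $W$. It can also be computed on $\cO((z^{-1}))$ over $\cO((\lambda^{-1}))$, in the basis $1,Z,\ldots,Z^{r-1}$. So its coefficients lie in $\cO[\lambda]\cap\cO((X^{-1}))=\cO[X]$. Since $Y=Z^s+O(Z^{s-1})$, it has the stated form $F$, and $F(X,Y)=0$ by the Cayley--Hamilton theorem.

\medskip

The trace of $Y$ is a polynomial in $X$, and its coefficient of $X^{-1}$ is $rI_0$. Hence $h_0^p=h_0$. As $\cO$ is a domain, $h_0$ is a constant.

\medskip

For $m\ge1$, put $c_m:=c_{ij}$ if $rs-m=ir+js$ with $i,j\ge0$, and $c_m:=0$ if $rs-m\notin\Gamma$. The coefficient of $Z^{rs-m}$ in $F(X,Y)=0$ shows that $c_m+rI_{m-r-s}$ is a polynomial in the $c_{m'}$ and $I_{m'-r-s}$ with $m'<m$. Recall that $rs-r-s-j\in\Gamma$ if and only if $j\notin\Gamma$. By induction on $m$, all $c_{ij}$ and all $I_j$ are polynomials in the $I_j$ with $j\notin\Gamma$. For negative $j$, the function $I_j=h_j^p-h_{pj}$ is a polynomial in the $h_{-n}$. Therefore the $c_{ij}$ and the whole series $Y$ are polynomial functions of $\Pi$. The induction also shows that there are exactly $r+s-1+g$ coefficients $c_{ij}$.

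\medskip

Smooth curves form a dense open subset of the family of all curves of this form, since $Y^r=f(X)$ is smooth for separable $f$. So it suffices to prove that the $c_{ij}$ are algebraically independent. Give weight $m$ to the coordinates of $A$ in $\fg_{s-m}$. We have $D^p=A^p+\cdots$, where the omitted terms contain derivatives of $A$ and so have lower weight. Hence the top-weight part of $c_{ij}$ is $\bar c_{ij}^{\,p}$, where the $\bar c_{ij}$ are the coefficients of the characteristic polynomial of $A$.

\medskip

The $\bar c_{ij}$ are algebraically independent, because every smooth curve $\Sigma$ of our family is the spectral curve of some $A$. Indeed, take a line bundle of degree $g-1$ on $\oS$ without cohomology. Its sections over $\Sigma$, filtered by the order of the pole at $\infty$, have exactly one generator in each degree. Multiplication by the two coordinates gives $\lambda$ and a matrix $A\in\Lambda^s+\fg_{<s}$. It follows that the $c_{ij}$ are algebraically independent as well.
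\end{proof}

\subsection{The level sets}

\begin{proof}[Proof of part (3)]
Fix a $k$-point $(W_0,y_0)$ of the fiber, and put $D_0:=\frac{d}{d\lambda}+y_0$. The ring $R:=k[\Sigma]$ is a subring of $k((Z^{-1}))$, and $Z^{-1}$ is a local parameter at the single point at infinity. The orders of poles of elements of $R$ form the semigroup $\Gamma$, so $\oS$ has genus $g$.

\medskip

The $R$-module $W_0$ is torsion-free and has rank $rp$ over $k[X]$. So it is locally free of rank $p$. Let $\cA$ be the Weyl algebra on $\lambda$ and $D$, tensored with $R$ over $k[X,Y]$. By~(A), $\cA=\End_R(W_0)$. We have $W_0\otimes_Rk((Z^{-1}))=k((z^{-1}))$. The lattice $z^{-1}k[[z^{-1}]]$ extends $W_0$ to a vector bundle $\cE$ on $\oS$ with $H^0(\cE)=H^1(\cE)=0$. Put
$$
U:=\{\cN\in\Pic^0(\oS):H^0(\cE\otimes\cN)=0\}.
$$
Since $\chi(\cE)=0$, this is the complement of the divisor defined by the determinant of cohomology. We show that $U$ is isomorphic to the fiber.

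\medskip

Let $\cN$ be a family in $U$ over a $k$-algebra $S$. Locally on $S$, trivialize it on the formal neighborhood of $\infty$. Then $W':=H^0(\Sigma_S,\cE\otimes\cN)$ is a submodule of $S((z^{-1}))$ stable under $\lambda$ and $D_0$. It is complementary to $z^{-1}S[[z^{-1}]]$ because the cohomology vanishes. Let $f$ be its unique element of the form $1+O(z^{-1})$. Then
$$
(W,y):=\left(f^{-1}W',\ y_0+f^{-1}\frac{df}{d\lambda}\right)
$$
is a normalized pair. It has the same $Y$, and the same $h_j$ for $j\le0$, as $(W_0,y_0)$. A change of trivialization multiplies $W'$ and $f$ by units of $S[[Z^{-1}]]$ that differ by a unit of $S$, so it does not change the pair. We obtain a morphism from $U$ to the fiber. To see that it is an isomorphism, it suffices to invert it on points with values in a local Artin $k$-algebra $S$.

\medskip

Let $(W,y)$ be such a point of the fiber. By the proof of part~(2), it has the same $Y$, and the same $h_j$ for $j\le0$, as $(W_0,y_0)$. So the connection $d-(y-y_0)d\lambda$ is regular at $z=\infty$ and has zero $p$-curvature. By~(K) and~(C), with $u=z^{-1}$, there is a series $f=1+O(z^{-1})$ with $\frac{df}{d\lambda}=(y-y_0)f$. It is unique up to a factor in $1+Z^{-1}S[[Z^{-1}]]$.

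\medskip

The module $W':=fW$ is stable under $\lambda$ and $D_0$. By Morita equivalence, $W'=W_0\otimes_R\cN$, where $\cN:=\Hom_{\cA}(W_0,W')$. The $R\otimes S$-module $\cN$ is finite and flat over $S$, and its closed fiber is torsion-free of rank one. Hence it is invertible. The inclusion $W'\subset S((z^{-1}))$ identifies $\cN\otimes_Rk((Z^{-1}))$ with $S((Z^{-1}))$. The lattice $S[[Z^{-1}]]$ extends $\cN$ to a line bundle on $\oS_S$, which does not depend on the choice of $f$. The bundle $\cE\otimes\cN$ has no cohomology, so $\cN$ has degree zero and lies in $U$. The two constructions are inverse to each other.

\medskip

Finally, consider the deformation~\eqref{eq:deformation} with $n=pj$. For it we may take $f_\eps=f\,(1+\eps(w_{pj}-Z^j))$, and then $f_\eps W_\eps=(1-\eps Z^j)W'[\eps]$. So $\d_{pj}$ is, up to sign, the invariant vector field given by the class of $Z^j$ in
$$
H^1(\oS,\cO_{\oS})=k((Z^{-1}))/(R+k[[Z^{-1}]]).
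$$
As $j$ runs through the gaps of $\Gamma$, these classes form a basis.
\end{proof}

\medskip

\end{document}
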